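\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\cn}{\mathcal{N}}
\newcommand{\cusp}{\mathbf{c}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\dbg}{\mathrm{D}^{\mathrm{b}}_G}
\newcommand{\dg}{\mathrm{DG}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\cH}{H}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ic}{IC}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
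\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Derived Springer Correspondence in Characteristic $\ell$]{Formality and the Springer Correspondence in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fields of coefficients over which the derived Springer correspondence holds for a simply connected semisimple complex group: the dg endomorphism algebra of the Springer sheaf is formal if and only if the characteristic is very good. For an arbitrary reductive group, formality fails at every bad prime. The obstruction comes from an Iwahori--Hecke algebra acting on enhanced Springer sheaves. For exceptional groups, the derived generalized Springer correspondence of Rider and Russell holds for all cuspidal data exactly in good characteristic.
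\end{abstract}

\maketitle

\section{Introduction and Review of the derived Springer correspondence}

Let $G$ be a connected complex reductive group with Weyl group $W$ and nilpotent cone $\cn$, and let $k$ be a field. A cuspidal datum $\cusp=(L,\mathcal O,\mathcal C)$ determines a Lusztig sheaf $\mathbb A_\cusp$ on $\cn$ and a relative Weyl group $W(L)=N_G(L)/L$ \cite{L1}. Write $\dbg(\cn,\mathbb A_\cusp)$ for the thick subcategory of $\dbg(\cn)$ generated by $\mathbb A_\cusp$, and $\mathsf S\fz^*$ for the cohomology of $BZ(L)^\circ$. For coefficients of characteristic zero, Rider and Russell \cite[Theorem 4.3]{RR} proved
\begin{equation}\label{eq:RR}
\dbg(\cn,\mathbb A_\cusp)\cong \dg\bigl(k[W(L)]\#\mathsf S\fz^*\bigr).
\end{equation}
The right side is the perfect derived category of the smash product, with zero differential. When $L$ is a maximal torus, $\mathbb A_\cusp$ is the Springer sheaf $\mathbb A$ and the theorem is due to Rider \cite{Ri}. These authors use \'etale sheaves. The complex version, with its dg enhancement, appears in \cite{Gu,Li}, and there are variants for graded Hecke algebras \cite{So}, affine Hecke algebras \cite{An} and motives \cite{Eb}. The proofs rest on weights, which separate all cohomological degrees in characteristic zero.

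Suppose now that $k$ has characteristic $\ell>0$. The generalized Springer correspondence and the block decomposition of $\dbg(\cn)$ have been studied in this setting by Achar, Henderson, Juteau and Riche; see \cite{AHJR}. Both sides of \eqref{eq:RR} still make sense, although the left side may be smaller than a block. We say that \eqref{eq:RR} \emph{holds over $k$} if $\REnd(\mathbb A_\cusp)$ is quasi-isomorphic to the smash product. Equivalently, there is a dg equivalence \eqref{eq:RR} taking $\mathbb A_\cusp$ to the free module. The $\Ext$-algebra of $\mathbb A$ is the expected one for every $\ell$, so for the Springer sheaf this is a question of formality.

In this note we answer that question. For $G$ semisimple and simply connected, we prove (see Theorem \ref{thm:main}):
\[
\eqref{eq:RR}\text{ holds over $k$ for the Springer sheaf}\iff \ell\text{ is very good for }G.
\]
Each implication has a more general form. The equivalence holds for every reductive group in very good characteristic, and for $GL_n$ in every characteristic. It fails for every reductive group at every bad prime, and at every prime dividing $|Z(G)/Z(G)^\circ|$. We also prove \eqref{eq:RR} in rather good characteristic for the other clean cuspidal data with $\ell\nmid|W(L)|$. Hence, for an exceptional group, the whole theorem of Rider and Russell holds over $k$ if and only if $\ell$ is good.

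Two cases are not settled here. One is the Springer sheaf for groups such as $PGL_n$, where $\ell$ is rather good but not very good (see Remark \ref{rem:PGL}). The other is the non-Springer data of classical groups that fall outside Proposition \ref{prop:other}.

Both implications come from one computation in type $A$. After enhancing $\fg$ by the vector representation, the $\Ext$-algebra of the Springer sheaves is Koszul. Its dual is therefore an ordinary algebra, which we describe by generators and relations. For $GL_n$ this algebra is a smash product, and a transfer argument carries formality to the other classical groups. For $SL_\ell$ it contains an Iwahori--Hecke algebra, whose first nontrivial deformation class obstructs formality. Equivariant localization carries this obstruction to every bad prime.

Several ingredients are borrowed. The enhanced sheaves are those of \cite{AH,FGT}. Hecke algebras on the cyclic locus are familiar from mirabolic $D$-modules \cite{BG}, and Koszul duals of such $\Ext$-algebras appear in \cite{We}. Gradings by weights modulo $\ell-1$ are used in \cite{CH}, and our localization step is in the spirit of \cite{Tr}. The rank one monodromy in Lemma \ref{lem:lambda} is related to Gunningham's non-splitting of the Mackey filtration \cite{Gu}.

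\subsection*{Organization} Section \ref{sec:prelim} computes $\Ext$-algebras by restriction to a regular element. Section \ref{sec:galois} uses Galois actions to define the obstruction class. Section \ref{sec:A} treats $GL_n$ and $SL_\ell$. In Section \ref{sec:main} we pass to arbitrary groups and prove the main result, Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, with character lattice $X$ and roots $\Phi$. The field $k$ has characteristic $\ell>0$. Sheaf functors are derived, and categories and functors carry their dg enhancements. The prime $\ell$ is \emph{rather good} if it is good and $X/\mathbb Z\Phi$ has no $\ell$-torsion, that is, $\ell\nmid|Z(G)/Z(G)^\circ|$. It is \emph{very good} if it is good and divides no $n$ for which $\Phi$ has a component of type $A_{n-1}$. The two notions agree for simply connected semisimple groups.

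Put $Y=\Hom(X,k)$. Let $S=\cH^\bullet(BT)$, the algebra of polynomials on $Y$, and let $R=R_G=k[W]\#S$. Elements of $X$ have degree $2$ and \emph{weight} $1$. For an $R$-bimodule $\mathsf M$, the Koszul resolution of $S$ gives
\begin{equation}\label{eq:HH}
\HH^\bullet(R,\mathsf M)=\mathbb H^\bullet(W,\ \Lambda Y\otimes \mathsf M).
\end{equation}
Here $\Lambda Y\otimes\mathsf M$ carries the Koszul differential, and $Y$ has weight $-1$. We index Hochschild cohomology by total degree, so $Y$ has degree $-1$. In particular, $\HH^\bullet(R,R)$ vanishes in weights below $-\rk G$.

\subsection{Restriction to a Regular Element}
Let $V$ be a representation of $G$ and $F\subset V$ a $B$-stable subspace. Let $\K_F$ be the direct image of the constant sheaf under $G\times^B(\fb\times F)\to\fg\times V$. For $V=0$ this is the Grothendieck--Springer sheaf $\K=\K_G$. Up to shift, $\K$ is the Fourier transform of $\mathbb A$ (see \cite{AHJR0}). Thus
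\[\sA_G:=\REnd(\mathbb A)\simeq\REnd(\K).\]

Let $\ft^\circ\subset\ft$ be the set of regular elements. For $\xi\in\ft^\circ$, let $r$ be restriction to $\{\xi\}\times V$, with values in $T$-equivariant sheaves. The restriction of $\K_F$ to $\ft^\circ\times V$ is pulled back from $V$, and
\[r\K_F=\bigoplus_{w\in W}k_{wF},\]
with $N_G(T)$ permuting the summands. On the thick subcategory generated by such sheaves, a path in $\ft^\circ$ therefore gives an isomorphism between the functors $r$ at its endpoints.

\begin{lemma}\label{lem:ext}
Let $\Omega\subset\ft$ be a $W$-stable convex open set containing $\xi$. Let $U\subset\fg$ be the set of elements whose semisimple part is conjugate into $\Omega$. Then $r$ induces an isomorphism
\[\Ext^\bullet_G(\K_F|_{U\times V},\K_{F'}|_{U\times V})\xrightarrow{\ \sim\ }\Ext^\bullet_T(r\K_F,r\K_{F'})^W.\]
\end{lemma}

\begin{proof}
The image is $W$-invariant, because the morphisms are $N_G(T)$-equivariant and $\Omega\cap\ft^\circ$ is connected. The left side is the equivariant Borel--Moore homology of a Steinberg variety \cite[\S8.6]{CG}. This variety has strata
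\[G\times^{B\cap{}^wB}\bigl((\fb\cap{}^w\fb\cap U)\times(F\cap wF')\bigr),\qquad w\in W,\]
and $\fb\cap{}^w\fb\cap U$ is convex. Each stratum thus contributes, in even degrees, the free $S$-module on its fundamental class. The right side is $\bigoplus_w\Ext^\bullet_T(k_F,k_{wF'})$, whose $w$th summand is free on the class of $F\cap wF'$. Restriction is triangular for the Bruhat order and matches these classes.
\end{proof}

In particular $\cH^\bullet(\sA_G)\cong R$. More canonically, $\mathsf P_G=\cH^\bullet_T(r\K)$ is a free $R$-module of rank one, with $W$ acting by monodromy, and $\cH^\bullet(\sA_G)$ is its endomorphism ring.

We will use three maps of dg algebras.
\begin{itemize}
\item A homomorphism $G'\to G$ inducing an isomorphism of adjoint groups gives $\sA_G\to\sA_{G'}$.
\item There is a K\"unneth map $\sA_G\otimes\sA_{G'}\to\sA_{G\times G'}$.
\item Parabolic induction from a Levi subgroup $M\supset T$ gives $\sA_M\to\sA_G$.
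\end{itemize}
Applying $r$ shows that they induce the evident maps of smash products. So the second is a quasi-isomorphism, as is the first for an isogeny of degree prime to $\ell$. The algebra $\sA_T$ is formal, being a tensor product of free algebras on one generator.

\subsection{Formality Data and Levi Subgroups}
Let $\mathcal K_G$ be the thick subcategory generated by $\K$.

\begin{definition}
A \emph{formality datum} for $G$ is a dg functor $\Theta$ from $\mathcal K_G$ to dg $R$-modules, together with an isomorphism $\cH^\bullet(\Theta\K)\cong\mathsf P_G$ respecting the actions of $R$ and $\cH^\bullet(\sA_G)$. We consider formality data up to isomorphism.
\end{definition}

A formality datum exists if and only if $\sA_G$ is formal. Automorphisms of the pair $(G,T)$ act on formality data.

\begin{lemma}\label{lem:torsor}
If formality data exist, they form a torsor under a group that has a canonical finite filtration with abelian quotients killed by $\ell$.
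\end{lemma}

\begin{proof}
The group consists of the homotopy classes of $A_\infty$-automorphisms of $R$ with linear part the identity. Filter it by the first nonzero higher component. The graded pieces are subquotients of the parts of $\HH^1(R,R)$ of negative weight. By \eqref{eq:HH}, only finitely many weights occur.
\end{proof}

Subgroups of finite products of such groups have the same property. A finite group of order prime to $\ell$, acting compatibly on one of these filtered groups and on a torsor under it, has a fixed point in the torsor. This follows by induction along the filtration, since its $\cH^1$ with values in each graded piece vanishes.

Let $M\supset T$ be a Levi subgroup. Choose $z\in\ft$ with centralizer $M$ and a small ball $\Omega$ about $z$, and let $U\subset\fm$ be as in Lemma \ref{lem:ext}. Over $U\times V$, the sheaf $\K_F$ is the direct sum of the sheaves $\K_{wF}$ for $M$, where $w$ runs over the elements with ${}^wB\cap M=B\cap M$. By Lemma \ref{lem:ext} for $M$, restriction to $U\times V$ is fully faithful on the thick subcategory that the latter sheaves generate. This defines a functor $\rho_M$ to that subcategory, with $r\rho_M=r$. In particular we have $\rho_M:\mathcal K_G\to\mathcal K_M$.

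The allowed $z$ form a connected set, so $\rho_M$ is independent of $z$ up to isomorphism. These functors are transitive and are compatible with automorphisms of $(G,T)$.

\section{Galois Actions}\label{sec:galois}

\subsection{The Obstruction Class}
Call a dg or $A_\infty$-algebra $\sA$ \emph{weighted} if it has a $\mathbb Z/(\ell-1)$-grading and a compatible, complete, exhaustive, increasing filtration $F_j$ such that $\gr_j$ lies in grade $j$. We define weighted modules in the same way.

The sum over $j$ of the grade $j$ parts of $F_j/F_{j-2(\ell-1)}$ is a first order deformation of $\gr\sA$. Denote its class by
\[o(\sA)\in\HH^2(\gr\sA,\gr\sA).\]
It has weight $1-\ell$.

\begin{lemma}\label{lem:natural}
If $\mathscr M$ is a weighted $(\sA,\mathscr B)$-bimodule, then $o(\sA)$ and $o(\mathscr B)$ have the same image in the bimodule $\Ext^2(\gr\mathscr M,\gr\mathscr M)$. In particular, for a weighted homomorphism $\sA\to\mathscr B$, they have the same image in $\HH^2(\gr\sA,\gr\mathscr B)$.
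\end{lemma}

\begin{proof}
The difference of the two images is the obstruction to extending $\gr\mathscr M$ to a bimodule over the two first order deformations (see \cite{Lo}). The bimodule $\mathscr M$ provides such an extension.
\end{proof}

Suppose that a $\mathbb Z/(\ell-1)$-graded dg algebra or module has even cohomology, with $\cH^{2j}$ in grade $j$. Its minimal model is then weighted by $F_j=\bigoplus_{i\le j}\cH^{2i}$. The operation $m_n$ vanishes unless $2(\ell-1)$ divides $n-2$, and $o$ is the class of $m_{2\ell}$.

\subsection{Weights from Geometry}
Choose an element of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ whose mod $\ell$ cyclotomic character is a primitive root. Let $\Gamma$ be the prime-to-$\ell$ part of the procyclic group it generates, and let $\mathbb F$ be the fixed field of $\Gamma$. Our split groups, varieties and sheaves are defined over $\mathbb Q$. For \'etale $\mathbb F_\ell$-sheaves over $\mathbb F$, the complexes
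\[\bigoplus_{j\in\mathbb Z/(\ell-1)}\RHom_{\mathbb F}(\mathcal F,\mathcal G(j))\]
form a graded dg category. Since taking $\Gamma$-invariants is exact, their cohomology is the sum of the cyclotomic eigenspaces in the geometric $\Ext$-groups.

The groups in Lemma \ref{lem:ext}, for $U=\fg$, are spanned by cycle classes defined over $\mathbb Q$. After comparing with the classical topology and extending scalars to $k$, we obtain weighted models of $\sA_G$ and of $\REnd(\bigoplus_F\K_F)$. The three maps listed after Lemma \ref{lem:ext} are weighted. We write $o_G=o(\sA_G)$, and note that $o_{G\times G'}=o_G\otimes1+1\otimes o_{G'}$.

\begin{lemma}\label{lem:formal}
If $\sA_G$ is formal, then $o_G=0$. The converse holds if $\rk G<2(\ell-1)$.
\end{lemma}

\begin{proof}
Let $E$ be the derivation of $R$ that multiplies by the weight. If $\sA_G$ is formal, transporting $E$ gives an $A_\infty$-derivation $\theta$ of the weighted minimal model with $\theta_1=E$. Since $m_n=0$ for $2<n<2\ell$, the equation $[m,\theta]=0$ in arity $2\ell$ reads
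\[[m_{2\ell},E]+[m_2,\theta_{2\ell-1}]=0.\]
The first term is $\pm(\ell-1)m_{2\ell}$, so $m_{2\ell}$ is a coboundary.

Conversely, if $o_G=0$, a graded gauge transformation removes $m_{2\ell}$. The later obstructions have weight at most $-2(\ell-1)$, and they vanish by \eqref{eq:HH}.
\end{proof}

\section{Enhanced Springer Sheaves in Type A}\label{sec:A}

In this section $G$ is $GL_n$ or $SL_n$, acting on $\mathfrak{gl}_n\times V$ with $V=\mathbb C^n$. Using $\mathfrak{gl}_n$ in place of $\mathfrak{sl}_n$ changes no $\Ext$-group. For $I\subset[n]=\{1,\dots,n\}$, let $V_I$ be the coordinate subspace, and put $\K_m=\K_{V_{[m]}}$. Then $\K_n=\K\boxtimes k_V$, so $\REnd(\K_n)=\sA_G$. Let $\mathcal K^+$ be the thick subcategory generated by $\K_0,\dots,\K_n$.

\subsection{The Koszul Dual Algebra}
Let $A$ be the $T$-equivariant $\Ext$-algebra of $\bigoplus_Ik_{V_I}[|I|]$. For $GL_n$, it is the $n$th tensor power of the path algebra of the quiver $\bullet\rightleftarrows\bullet$. For $SL_n$, it is the quotient of that algebra by the central non-zero-divisor $x_1+\dots+x_n$ of degree $2$. In both cases $A$ is Koszul \cite[Ch.~2]{PP}.

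By \cite{GGM}, the iterated extensions of the sheaves $k_{V_I}[|I|]$ are the nilpotent modules over the following algebra $\bZ$.
\begin{itemize}
\item It is generated by orthogonal idempotents $e_I$ and by arrows $u_i$ and $v_i$, where $u_i$ adds $i$ to $I$ and $v_i$ removes it. Arrows with different subscripts commute.
\item The element $t=u_iv_i+v_iu_i$, which is the monodromy minus one, is independent of $i$.
\item For $GL_n$ we have $t=0$. For $SL_n$ we complete $t$-adically.
\end{itemize}
Each $e_J\bZ e_I$ is free of rank one over the center, which is $k$ for $GL_n$ and $k[[t]]$ for $SL_n$. The group $W=S_n$ permutes the subscripts. Filtering by path length gives $\gr\bZ=A^!$.

By Koszulity, the thick subcategory generated by the $k_{V_I}$ embeds fully faithfully in the derived category of $\bZ$ (compare \cite[\S3.2]{BGS}). Let $\omega$ be the resulting functor to complexes of vector spaces, so that $\REnd(\omega)=\bZ$. Put
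\[\bH=\REnd(\omega r|_{\mathcal K^+}).\]

The functors $\omega r$ form a $W$-equivariant local system on $\ft^\circ$. For $GL_n$ we use permutation matrices to see this. For $SL_n$, regard our sheaves as $GL_n$-equivariant sheaves on $\mathfrak{gl}_n\times V\times\mathbb C^\times$, with $GL_n$ acting on the last factor by the determinant. Then restrict along the $W$-equivariant map $(\xi,v)\mapsto(\xi,v,\prod_{i<j}(\xi_i-\xi_j))$. In either case, monodromy gives units $T_1,\dots,T_{n-1}$ of $\cH^0(\bH)$. They satisfy the braid relations, and $T_iz=s_i(z)T_i$ for $z\in\bZ$.

\begin{proposition}\label{prop:H}
The algebra $\bH$ is concentrated in degree $0$, and $\bH=\bigoplus_{w\in W}\bZ T_w$. There are central elements $a,\lambda\in\bZ$, with $a\equiv1\pmod t$, such that
\begin{equation}\label{eq:quad}
T_i^2=a+\lambda\Bigl(u_iv_{i+1}+v_iu_{i+1}+t\sum_{s_iI=I}e_I\Bigr)T_i .
\end{equation}
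\end{proposition}

\begin{proof}
By Lemma \ref{lem:ext}, the generator $\bigoplus_I\K_{|I|}[|I|]$ of $\mathcal K^+$ has $\Ext$-algebra $E=k[W]\#A$. The functor $\omega r$ takes it to the module $E_0$. Filtering by truncation gives a spectral sequence converging to $\bH$ from
\[\Ext_E(E_0,E_0)=k[W]\#A^!.\]
By Koszulity this lies in total degree $0$. The subalgebra $\bZ$ lifts $A^!$, and $T_i$ lifts $s_i$. This proves the first two assertions.

The same argument applies to the Levi subgroup $M$ with Weyl group $\langle s_i\rangle$, and $\rho_M$ gives a homomorphism from its algebra to $\bH$. Hence $T_i^2=a+cT_i$, with $a-1$ and $c$ in the radical of $\bZ$.

Since $T_i^2$ commutes with $\bZ$, the element $a$ is central and $cz=s_i(z)c$ for all $z\in\bZ$. Since $T_i^2$ commutes with $T_i$, we have $s_i(c)=c$. Taking $z=e_I$ shows that $ce_I\in e_{s_iI}\bZ e_I$. Taking $z=u_j$ for $j\ne i,i+1$, and using $s_i(c)=c$, we get
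\[c=\lambda(u_iv_{i+1}+v_iu_{i+1})+\sum_{s_iI=I}b_Ie_I\]
with $\lambda$ and the $b_I$ central. The relations $cu_i=u_{i+1}c$ and $cv_i=v_{i+1}c$ now give $b_I=\lambda t$. Finally, $a$ and $\lambda$ do not depend on $i$, because the $T_i$ are conjugate in the braid group.
\end{proof}

\begin{lemma}\label{lem:lambda}
The element $\lambda$ is a unit.
\end{lemma}

\begin{proof}
Forgetting equivariance maps the algebra for $SL_n$ to that for $GL_n$, with $t\mapsto0$. Together with $\rho_M$, this reduces us to $G=GL_2$. The three maps defining $\K_0,\K_1,\K_2$ are small, so the sheaves $\K_m[4+m]$ are perverse.

Consider the restriction maps $\alpha:\K_1\to\K_0$ and $\alpha':\K_2\to\K_1$. Consider also the Gysin maps $\beta:\K_0\to\K_1[2]$ and $\beta':\K_1\to\K_2[2]$. Let $s$ denote the Springer involution of $\K_0$ and of $\K_2$. Then
\begin{equation}\label{eq:rel}
\beta s\alpha=\alpha's\beta'.
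\end{equation}
Indeed, by Lemma \ref{lem:ext} we may check this after applying $r$, where it is base change for the two coordinate axes. So there is a perverse sheaf $\mathcal X\in\mathcal K^+$ with a three step filtration, whose subquotients are $\K_1[5]$, $\K_0[4]\oplus\K_2[6]$ and $\K_1[5]$. Its two extension classes are $(s\alpha,s\beta')$ and $(\beta,-\alpha')$.

Let $\mathbb G_m$ scale $\fg$, and suppose that $\lambda=0$. The $\mathbb G_m$-monodromy of $\mathcal X$ acts on $\omega r\mathcal X$ by $T_1^2=1$. As $\mathcal X$ is an intermediate extension from the regular semisimple locus, its monodromy is trivial. Thus $\mathcal X$ is $G\times\mathbb G_m$-equivariant. Forgetting $\mathbb G_m$-equivariance is injective on $\Ext^1$ between perverse sheaves, so \eqref{eq:rel} holds $G\times\mathbb G_m$-equivariantly.

Apply \eqref{eq:rel} to the global section $1$. Let $F$ be the tautological line, and put $x_1=c_1(F)$ and $x_2=c_1(V/F)$. We find that $x_1=s(x_2)$ in $\cH^2_{G\times\mathbb G_m}(\fg\times V,\K_2)$.

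Now restrict to the open set of pairs $(y,v)$ with $v\wedge yv\neq0$. Over it $v$ trivializes $V/F$, so $x_2=0$ and hence $s(x_2)=0$. But $v\wedge yv$ trivializes $\det V$ with $\mathbb G_m$-weight one, so $x_1$ is a generator of $\cH^2(B\mathbb G_m)$. This class is nonzero on the open set, because the stabilizer of a pair with $y$ nilpotent maps isomorphically onto $\mathbb G_m$. This is a contradiction.
\end{proof}

\subsection{Formality for $GL_n$}

\begin{proposition}\label{prop:GL}
For every $\ell$ there are formality data $\Theta_n$ for the groups $GL_n$ such that, for $M=GL_a\times GL_b$,
\begin{equation}\label{eq:compat}
(\Theta_a\boxtimes\Theta_b)\circ\rho_M\cong\Theta_{a+b}|_{R_M}.
\end{equation}
If $\ell$ is odd, they can be chosen invariant under $\iota(g)={}^tg^{-1}$, for $n$ up to any given bound.
\end{proposition}

\begin{proof}
Here $t=0$ and $a=1$ in \eqref{eq:quad}. Put $\gamma_{ij}=\lambda u_iv_j$ and $\tau_i=T_i-\gamma_{i,i+1}$. The element $\gamma_{ij}$ is killed on both sides by $u_i,v_i,u_j,v_j$. It follows that $\tau_iz=s_i(z)\tau_i$ for $z\in\bZ$, and that two $\gamma$'s sharing a subscript have product zero. By \eqref{eq:quad},
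\[\tau_i^2=T_i^2-(\gamma_{i,i+1}+\gamma_{i+1,i})T_i=1.\]
Moreover, $\tau_1\tau_2\tau_1$ and $\tau_2\tau_1\tau_2$ are both equal to
\[T_1T_2T_1-\gamma_{12}T_2T_1-\gamma_{23}T_1T_2-\gamma_{13},\]
and likewise for other adjacent subscripts. Distant $\tau_i$ commute. Hence $\bH\cong k[W]\#\bZ$.

For $n=1$, the simple $\bZ$-module at the vertex $\{1\}$ has a $2$-periodic minimal projective resolution $\mathsf Q$, with periodicity operator $x$. For general $n$, the complex $\mathsf Q^{\otimes n}$ resolves the simple module at $[n]$. It carries commuting operators $x_1,\dots,x_n$ and an action of $W$. So
\[\Theta_n(\mathcal X)=\Hom_{\bZ}\bigl(\mathsf Q^{\otimes n},\ \omega r(\mathcal X\boxtimes k_V[n])\bigr)\]
is a dg $R$-module, where $W$ acts on the second argument through the $\tau_i$. Its cohomology is $\cH^\bullet_T(r\mathcal X)$.

After rescaling $x$, the $x_i$ act on this cohomology as Chern classes. For $\mathcal X=\K$ the $\tau_i$ act as the $T_i$, that is, by monodromy up to the sign character. Twisting by that character if necessary, we obtain a formality datum. The functor $\rho_M$ commutes with $r$ and matches the $\tau_i$, which gives \eqref{eq:compat}.

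The families satisfying \eqref{eq:compat}, for $n$ up to a given bound, form a torsor under a subgroup of a finite product of the groups in Lemma \ref{lem:torsor}. The involution $\iota$ acts on this torsor. If $\ell$ is odd, it has a fixed point.
\end{proof}

\subsection{Non-formality for $SL_\ell$}
Let $G=SL_\ell$. Its rank is $\ell-1$, so the weight $1-\ell$ part of the Koszul complex in \eqref{eq:HH} is just $\Lambda^{\ell-1}Y\otimes k[W]$. Thus
\[o_G\in\cH^{\ell+1}(W,\Lambda^{\ell-1}Y\otimes k[W]),\]
where $W$ acts on $k[W]$ by conjugation.

\begin{proposition}\label{prop:SL}
Let $w\in W$ be an $\ell$-cycle. The $w$-component of $o_{SL_\ell}$ is a nonzero element of $\cH^{\ell+1}(\langle w\rangle,\Lambda^{\ell-1}Y)$.
\end{proposition}

\begin{proof}
Put $\bh=e_{[\ell]}\bH e_{[\ell]}$. Up to shift, $e_{[\ell]}\omega r$ is the stalk functor at $(\xi,(1,\dots,1))$. Take $\xi$ rational. This functor is then given by a weighted module $N$ over $\REnd(\bigoplus_m\K_m)$, whose cohomology is $k[W]$ on $\K_\ell$ and zero on the other $\K_m$.

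Hence $\bh=\REnd(N)$ is weighted, and $\gr\bh=k[W][t]$ with $t$ of weight $-1$. The first step of the filtration is the kernel $t\bh$ of the action on $N$, so the filtration is the $t$-adic one. The grade $0$ part of $\bh/t^\ell$ is a square zero extension of $k[W]$ by $t^{\ell-1}k[W]$. Let
\[\phi\in\HH^2(k[W],k[W])=\bigoplus_{[g]}\cH^2(Z_W(g),k)\]
be its class. By definition, $o(\bh)$ restricts to $\phi\,t^{\ell-1}$ on $k[W]$.

Step 1: The $w$-component of $\phi$ is nonzero.

By Proposition \ref{prop:H}, $\bh$ is free over $k[[t]]$ on the $T_g$, and $T_i^2=a+\lambda tT_i$ in $\bh$. If $\ell=2$, the $w$-component of $\phi$ is $\lambda(0)$, which is nonzero by Lemma \ref{lem:lambda}.

Let $\ell$ be odd. Then $\cH^2(Z_W(g),k)=0$ unless $g$ is an $\ell$-cycle, so it suffices to show that $\phi\ne0$. The quadratic polynomial has roots congruent to $\pm1$ modulo $t$. After rescaling the $T_i$ we therefore have $(T_i-q)(T_i+1)=0$, with $q\equiv1+\lambda t\pmod{t^2}$. So $\bh$ is the Iwahori--Hecke algebra with parameter $q$. Let $\chi$ be the character $T_i\mapsto q$ of $\bh/t^\ell$. Its eigenspace in the regular representation is spanned by $\sum_gT_g$, and
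\[\chi\Bigl(\sum_gT_g\Bigr)=\prod_{j=1}^{\ell}(1+q+\dots+q^{j-1}).\]
This is a unit times $(q-1)^{\ell-1}$, and so it is nonzero modulo $t^\ell$.

If $\phi=0$, then $\bh/t^\ell\cong k[W]\otimes k[t]/t^\ell$. The character $\chi$ is trivial on $W$, since $W$ has no quotient of order $\ell$. The eigenspace is then spanned by $\sum_gg$, and $\chi(\sum_gg)=\ell!=0$. This is a contradiction.

Step 2: Comparison with $o_G$.

View $N$ as a weighted bimodule over $\sA_G=\REnd(\K_\ell)$ and $\bh$. Apply Lemma \ref{lem:natural}, and restrict from $k[W][t]$ to $k[W]$. We have $\RHom_R(k[W],k[W])=\Lambda Y\otimes k[W]$. So the lemma says that $o_G$ is the image of $\phi\,t^{\ell-1}$ under the map induced by the $W$-equivariant restriction map
\[\kappa:\RHom_A(k,k)\longrightarrow\RHom_S(k,k).\]
Here $k$ is the simple module at the vertex $[\ell]$, and $S=e_{[\ell]}Ae_{[\ell]}$. In weight $1-\ell$, $\kappa$ is a map $k\,t^{\ell-1}\to\Lambda^{\ell-1}Y[\ell-1]$. By Step 1, it remains to show that this induces an isomorphism on the Tate cohomology of $\langle w\rangle$.

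Let $\tilde A$, $\tilde S$ and $\tilde Y$ be the corresponding objects for $GL_\ell$. Both $A$ and $S$ are obtained by killing the invariant central non-zero-divisor $x_1+\dots+x_\ell$. Change of rings gives an equivariant triangle
\[\RHom_A(k,k)\xrightarrow{\ t\ }\RHom_A(k,k)\to\RHom_{\tilde A}(k,k)\to,\]
and $\kappa$ maps it to the same triangle for $S$. In weight $-j$, for $0<j<\ell$, the third term is zero for $\tilde A$ and is $\Lambda^j\tilde Y[j]$ for $\tilde S$. The latter is free over $k[\langle w\rangle]$. As $\kappa$ is the identity in weight $0$, the claim follows by induction on $j$.
\end{proof}

\section{Modular Versions of the Derived Springer Correspondence}\label{sec:main}

\subsection{Very Good Primes}

\begin{proposition}\label{prop:good}
If $\ell$ is very good for $G$, then $\sA_G$ is formal.
\end{proposition}

\begin{proof}
By the K\"unneth formula and invariance under isogenies of degree prime to $\ell$, it suffices to treat one almost simple group of each type.

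For $SL_n$ with $\ell\nmid n$, we have $\sA_{GL_n}\simeq\sA_{SL_n}\otimes k[x]$. By Proposition \ref{prop:GL} there is a composite
\[R_{SL_n}\to R_{GL_n}\simeq\sA_{GL_n}\to\sA_{SL_n},\]
and it is a quasi-isomorphism.

Next let $G$ be $Sp_{2n}$, $SO_{2n+1}$ or $SO_{2n}$, with $\ell$ odd. Let $L=GL_n$ be the Siegel Levi subgroup. The index $[W:W_L]$ is a power of $2$. Each double coset in $W_L\backslash W/W_L$ contains an element $w$ which changes the signs of the last $b$ coordinates, for some $b$. Put $M=GL_{n-b}\times GL_b$. Then $W_M=W_L\cap w^{-1}W_Lw$, and a suitable lift of $w$ acts on $M$ as $\mathrm{id}\times\iota$.

Choose $\iota$-invariant data as in Proposition \ref{prop:GL}, and define functors from $\mathcal K_G$ to dg $R$-modules by
\[F_L=R\otimes_{R_L}\Theta_n\rho_L,\qquad F_M=R\otimes_{R_M}(\Theta_{n-b}\boxtimes\Theta_b)\rho_M.\]
On $\K$ their cohomology is $R\otimes_{R_L}\mathsf P_G$ and $R\otimes_{R_M}\mathsf P_G$ respectively. By \eqref{eq:compat}, $F_M\cong R\otimes_{R_M}\Theta_n\rho_L$. So we have a projection $F_M\to F_L$, and a trace map $F_L\to F_M$ given by
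\[h\otimes p\mapsto\sum_{g\in W_M\backslash W_L}hg^{-1}\otimes gp.\]
Both $\rho_M$ and $\Theta_{n-b}\boxtimes\Theta_b$ are invariant under $w$. Hence $F_M$ has an automorphism which acts on cohomology by $h\otimes p\mapsto hw^{-1}\otimes wp$.

Compose the trace, this automorphism and the projection. Sum over the double cosets, and divide by the index. We obtain an endomorphism $\varepsilon$ of $F_L$ which acts on $R\otimes_{R_L}\mathsf P_G$ by
\begin{equation}\label{eq:average}
h\otimes p\longmapsto\frac1{[W:W_L]}\sum_{g\in W_L\backslash W}hg^{-1}\otimes gp.
\end{equation}
This is an idempotent with image isomorphic to $\mathsf P_G$. The homotopy colimit of $F_L\xrightarrow{\varepsilon}F_L\xrightarrow{\varepsilon}\cdots$ is therefore a formality datum for $G$.

Finally, let $G$ be exceptional. Then $\rk G<2(\ell-1)$, so by Lemma \ref{lem:formal} it is enough to show that $o_G=0$. We choose a Levi subgroup $M$ with $\ell\nmid[W:W_M]$ and $\sA_M$ formal.

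If $\ell\nmid|W|$, take $M=T$. Otherwise the pair $(G,\ell)$ is $(E_6,5)$, $(E_7,5)$, $(E_7,7)$ or $(E_8,7)$, and $\ell^2\nmid|W|$. In each case $G$ has a reductive subgroup of maximal rank and type $A_\ell$. Let $M$ be its Levi subgroup of type $A_{\ell-1}$, which is also a Levi subgroup of $G$. It is a quotient of the product of $GL_\ell$ and a torus by a finite group of order dividing $\ell+1$, so $\sA_M$ is formal.

Now $o_M=0$, so by Lemma \ref{lem:natural} the class $o_G$ restricts to zero in $\HH^2(R_M,R)$. By \eqref{eq:HH} this restriction is injective, because the index is prime to $\ell$.
\end{proof}

\subsection{Primes That Are Not Rather Good}

\begin{lemma}\label{lem:smith}
Let $s\in T$ and $M=Z_G(s)^\circ$. Let $f\in S$ be the product of the roots of $G$ that are not roots of $M$. If $o_G=0$, then $o_M$ maps to zero in $\HH^2(R_M,R_M[f^{-1}])$.
\end{lemma}

\begin{proof}
The class $f$ is the Euler class of $\fg/\fm$, so it comes from $\cH^\bullet(BM)$. We may thus form the $(\sA_M,\sA_G)$-bimodule
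\[\mathscr M=\RHom_M(\K_G|_{\fm},\K_M)[f^{-1}].\]
The fixed locus $(G/B)^s$ is a disjoint union of $[W:W_M]$ flag varieties of $M$. Restricting to it gives a morphism $\K_G|_\fm\to\K_M^{\oplus[W:W_M]}$, which becomes an isomorphism after applying $r$.

Up to shift, the morphisms from the cone of this map to $\K_M$ form the $T$-equivariant Borel--Moore homology of
\[\{(y,B_1): y\in\fm\cap\fb\cap\fb_1,\ B_1\in (G/B)\smallsetminus(G/B)^s\}.\]
Coordinates on the Bruhat cells cut this variety into finitely many $T$-stable locally closed pieces. Each piece carries an invertible function whose weight is a root outside $M$. Hence $f$ acts nilpotently on this homology.

By Lemma \ref{lem:ext} for $M$, the functor $r$ now identifies $\cH^\bullet(\mathscr M)$ with the bimodule $R_M[f^{-1}]\otimes_{R_M}R$. This is spanned by cycle classes divided by powers of $f$, so the construction of Section \ref{sec:galois} makes $\mathscr M$ weighted. By adjunction, the bimodule self-extensions of $\cH^\bullet(\mathscr M)$ are
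\[\HH^\bullet(R_M,\ R_M[f^{-1}]\otimes_{R_M}R).\]
Lemma \ref{lem:natural} shows that $o_M$ vanishes in this group. Since $R_M$ is a direct summand of $R$ as an $R_M$-bimodule, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:bad}
If $\ell$ is not rather good for $G$, then $o_G\neq0$.
\end{proposition}

\begin{proof}
Identify $T[\ell]$ with $\Hom(X,\mathbb F_\ell)\subset Y$ by choosing a primitive $\ell$th root of unity.

Step 1: There is $p\in T[\ell]$ such that $X/\mathbb Z\Phi'$ has $\ell$-torsion, where $\Phi'=\{\alpha\in\Phi:\alpha(p)=0\}$.

If $X/\mathbb Z\Phi$ has $\ell$-torsion, take $p=0$. Otherwise $\ell$ is bad, and some simple root $\beta$ has coefficient exactly $\ell$ in the highest root of its component \cite[Planches]{Bo}. The simple roots are now linearly independent in $X/\ell X$. So we can choose $p$ with $\beta(p)=1$ and with the other simple roots vanishing at $p$. Then $\mathbb Z\Phi'$ has index $\ell$ in $\mathbb Z\Phi$.

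Let $M'=Z_G(p)^\circ$, and let $f$ be the product of the roots outside $\Phi'$. Note that $f(p)\neq0$, and that the Weyl group of $M'$ fixes $p$.

Step 2: A Levi subgroup of type $A_{\ell-1}^m$.

Choose $x\in X$ of order $\ell$ modulo $\mathbb Z\Phi'$. After subtracting roots, we have
\[x=\sum_{\alpha\in J}c_\alpha\alpha,\qquad c_\alpha\in\tfrac1\ell\mathbb Z\smallsetminus\mathbb Z,\]
for a nonempty subset $J$ of a basis of $\Phi'$. On each connected component of $J$, this gives a weight all of whose coefficients have denominator $\ell$. By the tables of fundamental weights \cite{Bo}, that happens only in type $A_{\ell-1}$.

Let $M\subset M'$ be the Levi subgroup with simple roots $J$, so that $W_M=S_\ell^m$. Choose an $\ell$-cycle $w_i$ in each factor, and put $\sigma=w_1\cdots w_m$. Since $\sum_{j=0}^{\ell-1}\sigma^jx=0$, the linear form
\[\psi=x\wedge\sigma x\wedge\dots\wedge\sigma^{\ell-2}x:\ \Lambda^{\ell-1}Y\to k\]
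is $\sigma$-invariant.

Let $\nu\in\Lambda^{\ell-1}Y$ be the wedge product of the simple coroots of the first factor. Let $x'$ be the component of $x$ in that factor, and let $\mathsf X$ be the weight lattice of the factor. The root lattice is $(1-\sigma)\mathsf X$, of index $\ell$, and it does not contain $x'$. By Nakayama's lemma, $x'$ generates $\mathsf X\otimes\mathbb F_\ell$ over $\mathbb F_\ell[\sigma]$. Hence $\psi(\nu)\ne0$.

Step 3: Evaluation of the obstruction.

Consider the map $\Lambda Y\otimes R_M[f^{-1}]\to\Lambda Y$ which takes the coefficient of $w_1$ and evaluates it at $p$. As $w_1$ and $\sigma$ fix $p$ and commute, this is a $\sigma$-equivariant chain map, with zero differential on the target. Composing with $\psi$ and using \eqref{eq:HH}, we obtain
\[\mathrm{ev}:\HH^2(R_M,R_M[f^{-1}])\to\cH^\bullet(\langle\sigma\rangle,k).\]

Suppose that $o_G=0$. By Lemma \ref{lem:smith}, $o_{M'}$ vanishes after inverting $f$. Apply Lemma \ref{lem:natural} to $\sA_M\to\sA_{M'}$. Since $R_M$ is a bimodule summand of $R_{M'}$, the class $o_M$ also vanishes after inverting $f$. So $\mathrm{ev}(o_M)=0$.

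On the other hand, consider the isogeny $\tilde M=SL_\ell^m\times Z(M)^\circ\to M$. The central element $p$ lifts to a central element of $\tilde M$. This lift is killed by $\ell$, because $Z(SL_\ell)^m$ has exponent $\ell$ and $Z(M)^\circ$ embeds in $M$. Thus $\mathrm{ev}$ factors through $\HH^2(R_M,R_{\tilde M}[f^{-1}])$. In that group, Lemma \ref{lem:natural} identifies $o_M$ with the restriction of $o_{\tilde M}$.

The class $o_{\tilde M}$ is the sum of the classes of the $m$ factors $SL_\ell$, and only the first has a $w_1$-component. That component is represented with constant coefficients. By Proposition \ref{prop:SL}, its image is $\eta\otimes\nu$ with $0\ne\eta\in\cH^{\ell+1}(\langle\sigma\rangle,k)$. Therefore $\mathrm{ev}(o_M)=\psi(\nu)\,\eta\neq0$, a contradiction.
\end{proof}

\subsection{The Other Cuspidal Data}
Assume in this subsection that $k$ is algebraically closed and that $\ell$ is rather good. The component groups of nilpotent centralizers in $G$ and its Levi subgroups then have order prime to $\ell$. So each of Lusztig's cuspidal data has a well defined reduction to $k$ \cite[\S2]{AHJR}. By a cuspidal datum we mean such a reduction. It is \emph{clean} if $\ic(\mathcal O,\mathcal C)$ is the extension by zero of a shift of $\mathcal C$. Cleanness is known when $\ell\nmid|W_L|$, and when every factor of $L$ is of type $A$ or exceptional \cite[Theorem 1.3]{AHJR}.

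\begin{proposition}\label{prop:other}
If $\cusp$ is clean and $\ell\nmid|W(L)|$, then \eqref{eq:RR} holds over $k$.
\end{proposition}

\begin{proof}
Put $\ic=\ic(\mathcal O,\mathcal C)$. Cleanness gives $\REnd(\ic)\simeq C^\bullet(BZ(L)^\circ)$, by the computation in \cite[Lemma 2.3]{RR}. That computation uses only that the component group has invertible order. This dg algebra is formal.

By \cite[Theorem 9.2]{L1}, the local system $\mathcal C$ extends to an $N_G(L)$-equivariant one in characteristic zero. The relevant component group has order prime to $\ell$, so the same is true over $k$. Up to shift, the Fourier transform of $\mathbb A_\cusp$ is the sheaf $\K_\cusp$ on $\fg$ induced from $k_\fz\boxtimes\ic$ \cite[\S2]{AHJR}.

Let $\fz^\circ\subset\fz$ be the connected open set of elements with centralizer $L$. For $\xi\in\fz^\circ$, let $r$ be restriction to $\xi+\cn_L$. The restriction of $\K_\cusp$ to $\fz^\circ+\cn_L$ is constant along $\fz^\circ$, and $r\K_\cusp=\ic^{\oplus W(L)}$.

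We compute $\Ext^\bullet(\K_\cusp,\K_\cusp)$ as in Lemma \ref{lem:ext}. The strata are now indexed by $P\backslash G/P$, where $P$ is the inducing parabolic subgroup. A double coset which does not meet $N_G(L)$ contributes zero, by cuspidality. Each of the others contributes $\Ext^\bullet(\ic,\ic)=\mathsf S\fz^*$; see the proof of \cite[Proposition 3.3]{RR}, Steps 1 and 2. Hence $r$ identifies $\Ext^\bullet(\K_\cusp,\K_\cusp)$ with the endomorphism ring of $\mathsf P=\Ext^\bullet(\ic,r\K_\cusp)$. Here $\mathsf P$ is a free module of rank one over $R_\cusp=k[W(L)]\#\mathsf S\fz^*$.

By Lemma \ref{lem:torsor} for the torus $Z(L)^\circ$, the category generated by $\ic$ has a $W(L)$-invariant formality datum $\Theta$. Put $F=R_\cusp\otimes_{\mathsf S\fz^*}\Theta r$. For $w\in W(L)$, a path from $\xi$ to $w\xi$ gives an automorphism of $F$, which acts on cohomology by $h\otimes p\mapsto hw^{-1}\otimes wp$. The average $\varepsilon$ of these automorphisms induces an idempotent with image $\mathsf P$, as in \eqref{eq:average}. The homotopy colimit of $F$ along $\varepsilon$ gives the required quasi-isomorphism.
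\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $G$ be a connected complex reductive group and $k$ a field of characteristic $\ell>0$.
\begin{enumerate}
\item If $\ell$ is very good, or if $G=GL_n$, then $\REnd(\mathbb A)$ is formal and
\[\dbg(\cn,\mathbb A)\cong\dg\bigl(k[W]\#\cH^\bullet(BT)\bigr).\]
\item If $\ell$ is bad or divides $|Z(G)/Z(G)^\circ|$, then $\REnd(\mathbb A)$ is not formal. Hence no dg equivalence as in \textup{(1)} takes $\mathbb A$ to the free module.
\item If $G$ is semisimple and simply connected, or has no factor of type $A$, then \eqref{eq:RR} holds over $k$ for the Springer sheaf if and only if $\ell$ is very good.
\item If $G$ is almost simple of exceptional type and $k$ is algebraically closed, then \eqref{eq:RR} holds over $k$ for every cuspidal datum when $\ell$ is good. It fails for the Springer datum when $\ell$ is bad.
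\end{enumerate}
\end{theorem}

\begin{proof}
The category $\dbg(\cn,\mathbb A)$ is the perfect derived category of $\sA_G$. So (1) follows from Propositions \ref{prop:GL} and \ref{prop:good}. Part (2) follows from Proposition \ref{prop:bad} and Lemma \ref{lem:formal}. For the groups in (3), very good and rather good are the same condition.

In (4), it remains to treat the non-Springer data for good $\ell$, so $\ell\ge5$. By Lusztig's classification \cite{L1}, either $L=G$, or $L$ has type $2A_2$ in $E_6$, or $L$ has type $3A_1$ in $E_7$. These data are clean, and $|W(L)|$ is $1$, $12$ or $1152$ respectively. Proposition \ref{prop:other} applies.
\end{proof}

\begin{remark}\label{rem:PGL}
Rather good primes that are not very good can give formality even for almost simple groups. For $G=PGL_\ell$, the class $o_G$ has the lowest possible weight, so it is determined by its image in $\HH^2(R,k[W])$. By Lemma \ref{lem:natural}, that image comes from $o_{GL_\ell}=0$. So $\sA_{PGL_\ell}$ is formal in characteristic $\ell$, by Lemma \ref{lem:formal}. We do not know what happens for $PGL_n$ when $n$ is a proper multiple of $\ell$.
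\end{remark}

\end{document}
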